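\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\chf}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}
\title{On early warnings and optimal lead times for noise-induced transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
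\maketitle

\begin{abstract}
We ask whether a noise-induced transition can be announced in advance from noisy and partial measurements. The system is a gradient diffusion at temperature $\eps$ in a double well in $\bbR^d$, and a function of its state is observed in white noise of amplitude $\delta$. We show that, as $\eps\to0$, there is a sharp threshold at $\delta^2=\kappa_c\,\eps\log(1/\eps)$, with $\kappa_c$ explicit. Below the threshold a simple rule announces the transition without false alarms, and its lead time is optimal to first order among all rules. Above the threshold no statistic gives any warning: the conditional law of the remaining time stays exponential up to the transition itself, and the compensator of the transition time is asymptotically linear.\\
{\bf Key words:} noise-induced tipping, early warning signals, metastability, partial observation, compensators, quickest detection, transition paths.
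\end{abstract}

\section{Introduction}
Ecologists and climate scientists have long asked whether an abrupt change that is caused by chance alone can be foreseen. When a system is driven towards a bifurcation, its loss of stability shows in a rising variance and autocorrelation, and these are widely used as early warning signals (see Scheffer et al.~\cite{sch}). However, a system may also be carried out of an unchanging stable state by its own fluctuations. This is known as {\em noise-induced tipping} \cite{ash}. Its standard model is the diffusion
\begin{equation}\label{e:X}
X_t=X_0-\int_0^t\nabla U(X_s)\,ds+\sqrt{2\eps}\,W_t ,
\end{equation}
where $U$ has two minima, $a$ and $b$, separated by a saddle $z$, and $\eps$ is small. The system starts near $a$ and reaches a neighbourhood of $b$ at a time $\tau$ of order $e^{\Delta/\eps}$, where $\Delta=U(z)-U(a)$. In practice one records only a few functions of the state, and with error. We therefore suppose that the observer sees
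\begin{equation}\label{e:Y}
Y_t=\int_0^t h(X_s)\,ds+\delta B_t ,
\end{equation}
where the Brownian motion $B$ is independent of $X$. The observer would like to raise an alarm before $\tau$, and as early as possible, without raising a false one during the exponentially long wait.

Whether such transitions can be forecast has been disputed. Ditlevsen \& Johnsen \cite{dj} argued that they are essentially unpredictable. Boettiger \& Hastings \cite{bh12} found that the usual indicators do rise along trajectories selected for having tipped, and Drake \cite{dr} proposed to use this for forecasting. Boettiger \& Hastings \cite{bh13} replied that the same pattern accompanies every large excursion, whether or not it ends in a transition. They concluded that there are no early warning signals for stochastic transitions, and supported the call for a decision-theoretic treatment. Giorgini et al.~\cite{gi} later proposed precursors for periodically forced systems, and the skill of forecasts of tipping is assessed in Du Plessis et al.~\cite{dp}. These works examine particular indicators, by simulation, data analysis or approximation. We know of no theorem that says what can be achieved over all statistics of the data. The question was raised informally, and the formulation above is ours.

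We answer it for the model (\ref{e:X})--(\ref{e:Y}) in the small noise limit, in every dimension. Let $-\lambda$ be the negative eigenvalue of the Hessian of $U$ at $z$, and put
\begin{equation}\label{e:const}
L=\frac1\lambda\log\frac1\eps,\qquad
\kappa=\lim_{\eps\to0}\frac{\delta^2}{\eps\log(1/\eps)},\qquad
\kappa_c=\frac{|h(z)-h(a)|^2}{2\lambda\Delta}.
\end{equation}
Then the optimal lead time is $\ell^*L$, to first order, where
\begin{equation}\label{e:lstar}
\ell^*=\min\left\{\frac12,\;1-\frac{\kappa}{\kappa_c}\right\},
\end{equation}
and there is no warning at all if $\kappa>\kappa_c$. In Section \ref{s:ex} we construct, for $\kappa<\kappa_c$ and every $\ell\in(0,\ell^*)$, an alarm $S$ such that $(\tau-S)/L\to\ell$ in probability. The sensor $h$ may be scalar, however large the dimension of the system.

In Section \ref{s:lim} we prove that no alarm does better. For $\kappa>\kappa_c$ we deduce that the observer's forecast of the remaining time never departs from the exponential law, and we compute the limit of the compensator of $\tau$. Each side of the dispute is thus correct in one regime. If the measurement noise is comparable to the noise in the system, then $\kappa=0$ and a reliable warning exists, with a lead time that grows without bound. If the measurement noise is fixed as $\eps\to0$, then $\kappa=\infty$ and no indicator can work. The section ends with the optimal delay for detecting a transition that could not be foreseen.

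The closest mathematical work concerns different problems. Optimal alarms for level crossings of Gaussian processes were studied by de Mar\'e \cite{dm} and Lindgren \cite{li}. Niesen \& Tchamkerten \cite{nt} introduced the tracking of a stopping time through noisy observations, and Burnashev \& Tchamkerten \cite{bt} treated the first passage time of a Gaussian random walk. Duffie \& Lando \cite{dl} showed that noisy observation can give a first passage time an intensity. Our impossibility proof adapts a change of measure argument from quickest detection, see Lorden \cite{lo} and Lai \cite{lai}. However, the classical detection rules do not apply here, since there is no exogenous change point. The transition is preceded by exponentially many failed attempts, some of which linger at the saddle for a time of order $L$, and the measurement noise can make these look like successes. Our main technical task is to show that none of them triggers the alarm.

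\section{Existence of an early warning}\label{s:ex}
Let $W$ and $B$ be independent standard Brownian motions, of dimensions $d$ and $d'$, on a filtered probability space $(\Omega,\cF,(\cH_t)_{t\ge0},\bbP)$ satisfying the usual conditions. Unless stated otherwise, limits are taken as $\eps\to0$. An event holds {\em with high probability} (w.h.p.) if its probability tends to $1$. We write $N=\log(1/\eps)$, so that $L=N/\lambda$, and $\cB(x,r)$ denotes the closed ball. The positive constants $c$ and $C$ do not depend on $\eps$ and may change from line to line.

\begin{assumption}\label{a:U} The potential $U:\bbR^d\to\bbR$ satisfies the following:
\begin{enumerate}
\item $U$ is $C^3$ with bounded second derivatives, and $\langle x,\nabla U(x)\rangle\ge c|x|^2$ outside a compact set.
\item $U$ has exactly three critical points, all nondegenerate. These are two minima, $a$ and $b$, and a saddle $z$ at which the Hessian $H$ has a single negative eigenvalue $-\lambda$.
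\end{enumerate}
\end{assumption}

We normalise $U(z)=0$, so that $\Delta=-U(a)$. By Morse theory the set $\{U<0\}$ has two components, the wells $D_a\ni a$ and $D_b\ni b$, whose closures meet only at $z$. Let $e$ be the unit eigenvector of $H$ for $-\lambda$ that points into $D_b$. Fix a small $r_0>0$ such that $\cB(a,r_0)\subset D_a$ and $\cB(b,r_0)\subset D_b$, and define the {\em transition time}
\[
\tau:=\inf\{t\ge0:X_t\in\cB(b,r_0)\}.
\]
The system starts in equilibrium in the first well. That is, $X_0$ is $\cH_0$-measurable with density proportional to $e^{-U/\eps}$ on $\cB(a,r_0)$. The law of the solution of (\ref{e:X}) started at $x$ is denoted by $P_x$.

We begin with three exponential estimates. For a given $r>0$, let $O_t$ be the time spent by $X$ in $\cB(z,r)$ during $[0,t]$, and let $O^*_t$ be the time spent outside $\cB(a,r)\cup\cB(b,r)\cup\cB(z,r)$. Put $C_0=\sup|\mathrm{tr}\,\nabla^2U|$.

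\begin{lemma}\label{l:exp} Under Assumption \ref{a:U} the following hold for all $x\in\bbR^d$ and $T,t>0$.
\begin{enumerate}
\item $P_x[\sup_{s\le T}U(X_s)\ge y]\le\exp\left(C_0T+(U(x)-y)/\eps\right)$ for all $y$.
\item $P_x[O^*_T\ge t]\le\exp\left(C_0T+(U(x)+C)/(2\eps)-c_rt/\eps\right)$, where $c_r>0$.
\item Let $0<\lambda'<\lambda$, let $r$ be small enough, and for $\beta>0$ put $\theta_t=(1+\beta e^{2\lambda'O_t})^{-1}$. Then $\exp(\theta_tU(X_t)/\eps-C_0t)$ is a $P_x$-supermartingale, and
\begin{equation}\label{e:stay}
e^{-U(x)/\eps}P_x[O_T\ge t]\le\exp\left(C_0T-\frac{\beta U(x)}{(1+\beta)\eps}+\frac{Ce^{-2\lambda't}}{\beta\eps}\right).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be any adapted, absolutely continuous process with values in $[0,1]$. By It\^o's formula,
\[
\exp\left(\frac{\theta_tU(X_t)}{\eps}+\frac1\eps\int_0^t\left\{\theta_s(1-\theta_s)|\nabla U(X_s)|^2-\dot\theta_sU(X_s)\right\}ds-C_0t\right)
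\]
is the product of a positive local martingale and a decreasing process, hence a supermartingale. Part 1 follows on taking $\theta\equiv1$. Part 2 follows on taking $\theta\equiv\frac12$, since $U$ is bounded below and $|\nabla U|$ is bounded away from $0$ outside the three balls.

For Part 3 note that $H^2+\lambda'H$ is positive definite. Hence $|\nabla U|^2+2\lambda'U\ge0$ on $\cB(z,r)$ if $r$ is small. Since $\dot\theta=-2\lambda'\theta(1-\theta)\chf_{\cB(z,r)}(X)$, the integrand above is nonnegative, and we may drop it. Finally, $\theta_TU(X_T)\ge-Ce^{-2\lambda't}/\beta$ on $[O_T\ge t]$, so Markov's inequality gives (\ref{e:stay}).
\end{proof}

Part 1 implies that the minima are {\em trapping}. By this we mean that for every $\eta>0$ there is an $r>0$ such that, uniformly in $x\in\cB(a,r)$, under $P_x$ the process stays w.h.p.\ in $\cB(a,\eta)$ until time $N^2$, and likewise for $b$.

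The one result on metastability that we take from the literature is the Eyring--Kramers law of Bovier, Eckhoff, Gayrard \& Klein \cite{begk} and Bovier, Gayrard \& Klein \cite{bgk}. It states that, if $U(b)<U(a)$ and
\[
m:=\frac{2\pi}{\lambda}\sqrt{\frac{|\det H|}{\det\nabla^2U(a)}}\;e^{\Delta/\eps},
\]
then $\tau/m$ converges in law under $P_a$ to an exponential variable with mean $1$. The condition $U(b)<U(a)$ can be dropped, since $U$ can be lowered inside $\cB(b,r_0)$ without changing $\tau$. Moreover, for small $r_0$,
\begin{equation}\label{e:EK}
\sup_{x\in\cB(a,r_0)}\;\sup_{u\ge0}\left|P_x[\tau>um]-e^{-u}\right|\to0 .
\end{equation}
Indeed, by trapping, solutions started at $x$ and at $a$ remain w.h.p.\ until time $N^2$ in a ball on which $U$ is uniformly convex. Under the reflection coupling their distance is then dominated by an Ornstein--Uhlenbeck process with noise $\sqrt{8\eps}$, so they meet w.h.p.\ before time $N^2=o(m)$.

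The next proposition describes the approach to $\tau$. The successful crossing lasts about $L$ and is spent almost entirely near the saddle, and its outcome is decided half way. The value $L$ for this duration is known from Malinin \& Chernyak \cite{mc}, C\'erou et al.~\cite{cglm} and Bakhtin \cite{ba}, and the exit from a saddle was studied by Kifer \cite{ki}. We prove the form that we need. For $0<\gamma<\frac12$ let
\[
\cC_\gamma:=\{x\in D_b:|x-z|\ge\eps^\gamma\}.
\]

\begin{proposition}\label{p:shape} Fix $\gamma\in(0,\frac12)$. Under Assumption \ref{a:U}, for every sufficiently small $\eta>0$ the following hold w.h.p.
\begin{enumerate}
\item $2L<\tau<Nm$, and $U(X_t)\le\eps N^2$ for all $t\le2Nm$.
\item $|X_t-a|\le\eta$ if $(1+\eta)L\le\tau-t\le\frac54L$, and $|X_t-z|\le\eta$ if $\eta L\le\tau-t\le(1-\eta)L$.
\item $X_t\in D_a$ and $U(X_t)\le-\eps^{1-\eta}$ if $(\frac12+\eta)L\le\tau-t\le\frac54L$.
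\item $X_t\in\cC_\gamma$ if $0\le\tau-t\le(\gamma-\eta)L$, and $X_t\notin\cC_\gamma$ if $0\le t<\tau-(\gamma+\eta)L$.
\end{enumerate}
\end{proposition}
\begin{proof} Given in the Appendix. \end{proof}

We now turn to the observation process (\ref{e:Y}).

\begin{assumption}\label{a:h} The function $h:\bbR^d\to\bbR^{d'}$ is $C^1$ with bounded derivative, $h(z)\ne h(a)$, and $v:=Dh(z)e\ne0$. The amplitude $\delta=\delta(\eps)$ is positive, and the limit $\kappa$ in (\ref{e:const}) exists in $[0,\infty]$.
\end{assumption}

Thus the sensor distinguishes the saddle from the first minimum, and it responds to motion in the unstable direction.

\begin{definition} An {\em alarm} is a stopping time, with values in $[0,\infty]$, of the usual augmentation $\cF^Y$ of the filtration generated by $Y$. It may depend on $\eps$, $\delta$, $U$ and $h$.
\end{definition}

Our alarm uses only the readings $\xi_n:=Y_n-Y_{n-1}-h(z)$ at integer times. It rings when a long run of readings places the system at the saddle and the latest reading leans towards $b$. The following theorem is our first main result.

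\begin{theorem}\label{t:alarm} Suppose that Assumptions \ref{a:U} and \ref{a:h} hold and $\kappa<\kappa_c$. Let $0<\ell<\ell^*$, choose $p$ with
\[
\max\{\ell,\kappa/\kappa_c\}<p<1-\ell,
\]
and put $T=\lfloor pL\rfloor$. Then, for every sufficiently small $\alpha>0$, the alarm
\begin{equation}\label{e:S}
S^*:=\min\left\{n\ge T:\ \max_{n-T<j\le n}|\xi_j|\le\alpha\ \text{ and }\ \langle\xi_n,v\rangle\ge\eps^\ell\right\}
\end{equation}
satisfies $(\tau-S^*)/L\to\ell$ in probability.
\end{theorem}
\begin{proof} Given in the Appendix. \end{proof}

Since $S^*$ is the first time that the rule rings, the theorem includes the absence of false alarms.

\begin{remark} Each constraint on $p$ has its own role. The condition $p>\kappa/\kappa_c$ prevents the measurement noise from imitating a run while the system rests at $a$. The condition $p>\ell$ excludes the failed attempts. The condition $p<1-\ell$ lets the successful crossing complete a run in time. Such a $p$ exists precisely when $\ell<\ell^*$.
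\end{remark}

\section{Limits of prediction under partial observation}\label{s:lim}
Assumptions \ref{a:U} and \ref{a:h} are in force throughout this section, although the condition $v\neq0$ is not used. Suprema over $S$ are taken over all alarms. We first show that an alarm cannot ring early in the successful crossing.

\begin{lemma}\label{l:early} If $\ell\in[0,1]$ and $\ell>\ell^*$, then $\sup_S\bbP[\ell L<\tau-S\le2L]\to0$.
\end{lemma}
\begin{proof}
All estimates below are uniform in $S$. Let
\begin{equation}\label{e:rho}
\rho:=\inf\{t\ge S:X_t\in\cB(a,r_0)\}.
\end{equation}
By (\ref{e:EK}) and the strong Markov property, $\bbP[\rho<\tau\le\rho+2L]\to0$. By Part 2 of Proposition \ref{p:shape}, w.h.p.\ $X$ is in $\cB(a,r_0)$ at time $\tau-\frac98L$. It therefore suffices to bound the probability of
\[
A:=[\ell L<\tau-S\le\tfrac98L].
\]

Suppose first that $\ell>\frac12$, and take a small $\eta<\ell-\frac12$. By Part 3 of Proposition \ref{p:shape}, on $A$ we have $X_S\in D_a$ and $U(X_S)\le-\eps^{1-\eta}$, up to an event of vanishing probability. To reach $D_b$ from such a point the process must reach the level $U=0$. By Part 1 of Lemma \ref{l:exp} it does so within time $2L$ with probability at most $\exp(2C_0L-\eps^{-\eta})$. Thus $\bbP[A]\to0$.

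Now suppose that $\ell\le\frac12$, so that $(1-\ell)\kappa_c/\kappa<1$. Fix $c_1>0$ with
\[
\Delta(1-\ell)\kappa_c/\kappa<\Delta-4c_1 .
\]
Let $\eta>0$ be small and put $T=(\frac98-\ell)L+1$. Let $\cW$ be the set of paths $w$ that first hit $\cB(b,r_0)$ at a time in $[\frac98L,\frac98L+1)$ and satisfy
\begin{equation}\label{e:energy}
\int_0^T|h(w_t)-h(a)|^2dt\le\left\{(1-\ell)|h(z)-h(a)|^2+\eta\right\}L .
\end{equation}
Choose $r>0$ so small that $U<-\Delta+c_1/2$ on $\cB(a,r)$, and that solutions started in $\cB(a,r)$ are trapped in $\cB(a,\eta)$. For integers $k\ge0$ define
\[
F_k:=[\tau>k,\ X_k\in\cB(a,r),\ X_{k+\cdot}\in\cW],\qquad A_k:=[k\le S<k+T].
\]
On $F_k$ we have $k=\lfloor\tau-\frac98L\rfloor$, so the $F_k$ are disjoint, and $A\cap F_k\subset A_k$. By Parts 1 and 2 of Proposition \ref{p:shape}, applied with a tolerance much smaller than $\eta$ and $r$, one of the $F_k$ occurs w.h.p. Hence
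\begin{equation}\label{e:sum}
\bbP[A]\le\sum_k\bbP[F_k\cap A_k]+o(1).
\end{equation}

Up to a null set, $A_k$ is determined by the path of $Y$ on $[0,k+T]$. Condition on $\cH_k$, and suppose that $X_k=x\in\cB(a,r)$. Let $q(w)$ be the conditional probability of $A_k$ given also that $X_{k+\cdot}=w$. Since $B$ is independent of $X$, $q(w)$ is the measure of a set not depending on $w$ under the law $Q_w$ of $(\int_0^th(w_s)ds+\delta B_t)_{t\le T}$. For two paths $w$ and $w'$ put
\[
I=\frac1{2\delta^2}\int_0^T|h(w_t)-h(w'_t)|^2dt .
\]
By the Cameron--Martin formula, $\log(dQ_w/dQ_{w'})$ is Gaussian under $Q_w$, with mean $I$ and variance $2I$. Let $w\in\cW$ and let $w'$ stay in $\cB(a,\eta)$ on $[0,T]$. Since $\eps L|h(z)-h(a)|^2/(2\delta^2)\to\Delta\kappa_c/\kappa$, the bound (\ref{e:energy}) gives $I\le(\Delta-3c_1)/\eps$ once $\eta$ and $\eps$ are small. Chebyshev's inequality now yields
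\[
q(w)\le e^{(\Delta-2c_1)/\eps}q(w')+C\eps .
\]
The admissible paths $w'$ have $P_x$-probability at least $\frac12$. Averaging over them, we get
\[
q(w)\le2e^{(\Delta-2c_1)/\eps}\,\bbP[A_k|\cH_k]+C\eps,\qquad w\in\cW .
\]
On the other hand, Part 1 of Lemma \ref{l:exp} gives $P_x[\cW]\le e^{-(\Delta-c_1)/\eps}$. Integrating over $w\in\cW$ and taking expectations, we obtain
\[
\bbP[F_k\cap A_k]\le2e^{-c_1/\eps}\,\bbP[A_k]+C\eps\,\bbP[F_k].
\]
Since $\sum_k\bbP[A_k]\le T+1$ and $\sum_k\bbP[F_k]\le1$, the sum in (\ref{e:sum}) tends to $0$.
\end{proof}

Our second main result says that an alarm which leaves more than $\ell L$ units of time carries no information about the time that remains.

\begin{theorem}\label{t:none} Let $\ell\in[0,1]$ and $\ell>\ell^*$. Then, for every $u>0$,
\[
\sup_S\left|\bbP[\tau>S+um]-e^{-u}\,\bbP[\tau>S+\ell L]\right|\to0 .
\]
In particular,
\begin{equation}\label{e:blind}
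\sup_S\bbP[\ell L<\tau-S\le um]\to1-e^{-u}.
\end{equation}
If $\kappa>\kappa_c$, these statements hold with $\ell=0$.
\end{theorem}
\begin{proof}
Let $\rho$ be as in (\ref{e:rho}) and put $G=[\rho<\tau,\ \rho\le S+L]\in\cH_\rho$. By Part 1 of Proposition \ref{p:shape}, $U(X_S)\le\eps N^2$ on $[S<\tau]$, up to an event of vanishing probability. Part 2 of Lemma \ref{l:descent} in the Appendix and the strong Markov property then show that $\bbP[\rho\wedge\tau>S+L]\to0$. We saw above that $\bbP[\rho<\tau\le\rho+2L]\to0$. Hence $G$ and $[\tau>S+2L]$ differ by an event of vanishing probability, uniformly in $S$. Lemma \ref{l:early} therefore gives
\[
\bbP[\tau>S+\ell L]=\bbP[G]+o(1).
\]
On $G$ we have $0\le\rho-S\le L=o(m)$. Applying (\ref{e:EK}) at time $\rho$, we get
\[
\bbP[\tau>S+um]=\bbP[G,\ \tau>S+um]+o(1)=e^{-u}\bbP[G]+o(1).
\]
This proves the first claim and the upper bound in (\ref{e:blind}). The bound is attained by $S=0$.
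\end{proof}

The limit in (\ref{e:blind}) is thus the success probability of ringing at once, without looking at the data. Together with Theorem \ref{t:alarm}, this identifies $\ell^*L$ as the optimal lead time when $\kappa<\kappa_c$. When $\kappa=\kappa_c$ it shows that the lead time is at most $o(L)$.

\begin{remark} For $\ell>\frac12$ the proofs use only that $S$ is an $\cH$-stopping time. So even an observer who sees $X$ exactly cannot improve on $L/2$, and measurement noise with $\kappa\le\kappa_c/2$ costs nothing to first order.
\end{remark}

Suppose now that the observer also knows whether the transition has occurred. Let $\cG$ be the smallest filtration satisfying the usual conditions that contains $\cF^Y$ and for which $\tau$ is a stopping time. Conditional probabilities given $\cG_t$ are understood as optional projections. Let $\Lambda$ be the $\cG$-compensator of $(\chf_{[\tau\le t]})_{t\ge0}$, that is, the observer's cumulative hazard.

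\begin{corollary} If $\kappa>\kappa_c$, then for every $u>0$
\[
\sup_{t<\tau}\left|\bbP[\tau>t+um|\cG_t]-e^{-u}\right|\to0\qquad\text{and}\qquad
\sup_{t\ge0}\left|\Lambda_t-\frac{t\wedge\tau}{m}\right|\to0
\]
in probability.
\end{corollary}
\begin{proof}
Let $f$ be the $\cG$-optional projection of $\chf_{[\tau>t+um]}-e^{-u}\chf_{[\tau>t]}$. For every $\cG$-stopping time $S'$ there is an alarm $S$ with $S\wedge\tau=S'\wedge\tau$ (see Chap.~IV of \cite{je}). Theorem \ref{t:none} with $\ell=0$ thus shows that $\bbE[f_{S'}\chf_{[S'<\infty]}]\to0$, uniformly in $S'$. Applying the optional section theorem to the sets $\{f>\eta\}$ and $\{f<-\eta\}$, we see that $\sup|f|\to0$ in probability. This is the first claim.

Integrating the estimate of Theorem \ref{t:none} against $e^{-u}du$, the same argument shows that $\sup|g|\to0$ in probability, where $g$ is the $\cG$-optional projection of $\chf_{[\tau>t]}(2e^{-(\tau-t)/m}-1)$. Consider the predictable process
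\[
K_t=\int_0^te^{-s/m}\left(d\Lambda_s-\chf_{[s<\tau]}\frac{ds}{m}\right).
\]
Its potential is $\Pi_t:=\bbE[K_\infty-K_t|\cG_t]=e^{-t/m}g_t$. The energy formula (see Chap.~VI of \cite{DM}) gives
\[
\bbE K_\infty^2=\bbE\int_0^\infty(\Pi_t+\Pi_{t-})\,dK_t\le2\,\bbE\left[\sup|g|\,(\Lambda_\infty+1)\right].
\]
The right side tends to $0$ because $|g|\le1$ and $\bbE\Lambda_\infty^2\le2$. Since $K_t=\bbE[K_\infty|\cG_t]-\Pi_t$, Doob's inequality shows that $\sup|K|\to0$ in probability. Integration by parts yields $|\Lambda_t-(t\wedge\tau)/m|\le2e^{\tau/m}\sup|K|$, and $\tau/m$ is tight.
\end{proof}

\begin{example} Let $d=1$, $h(x)=x$, and $U(x)=x^4/4-x^2/2$. By Part 1 of Proposition \ref{p:shape} the values of $U$ outside $[-3,3]$ play no role, so we may modify them to meet Assumption \ref{a:U}. Here $\lambda=1$, $\Delta=\frac14$ and $\kappa_c=2$. The optimal lead time is $\frac12\log(1/\eps)$ for $\kappa\le1$ and $(1-\kappa/2)\log(1/\eps)$ for $1<\kappa<2$. There is no warning for $\kappa>2$.
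\end{example}

\subsection{Extensions}
When $\kappa>\kappa_c$ one may still ask how soon after the event the transition can be detected. The same arguments give the answer.

\begin{proposition} Suppose that $\kappa_c<\kappa<\infty$ and that $h(b)$ does not lie on the segment joining $h(a)$ to $h(z)$. Put
\[
\ell_+=\left(\frac{\kappa}{\kappa_c}-1\right)\frac{|h(z)-h(a)|^2}{|h(b)-h(a)|^2}.
\]
If $0<\ell<\ell_+$, then $\sup_S\bbP[\tau\le S\le\tau+\ell L]\to0$. If $\ell>\ell_+$, there is an alarm for which this probability tends to $1$.
\end{proposition}
\begin{proof}
By Parts 1 and 2 of Lemma \ref{l:exp} and trapping, for each $\eta>0$ the process is w.h.p.\ in $D_b$ on $[\tau,\tau+N^2]$ and in $\cB(b,\eta)$ on $[\tau+\eta L,\tau+N^2]$. Put
\[
J=|h(z)-h(a)|^2+\ell\,|h(b)-h(a)|^2 .
\]
Then $\eps JL/(2\delta^2)\to J/(2\lambda\kappa)$, and this limit is below or above $\Delta$ according as $\ell<\ell_+$ or $\ell>\ell_+$.

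If $\ell<\ell_+$, repeat the second case of the proof of Lemma \ref{l:early} with $A=[\tau\le S\le\tau+\ell L]$, with $T=(\frac98+\ell)L+1$, and with $(J+\eta)L$ on the right side of (\ref{e:energy}).

If $\ell>\ell_+$, put $T_1=\lfloor L\rfloor$ and $T_2=\lfloor\ell L\rfloor$. Let $S$ be the first integer $n\ge T_1+T_2$ such that
\[
|Y_{n-T_2}-Y_{n-T_2-T_1}-T_1h(z)|\le\alpha L\quad\text{and}\quad|Y_n-Y_{n-T_2}-T_2h(b)|\le\alpha L .
\]
By Proposition \ref{p:shape} both conditions hold w.h.p.\ at $n=\lfloor\tau\rfloor+T_2$. To exclude $n\le\tau$ we follow Step 1 of the proof of Theorem \ref{t:alarm}, with the window $[n-T_1-T_2,n]$ and with $r$ and $\alpha$ small. We may assume that the time spent outside $\cB(a,r)\cup\cB(z,r)$ in the window is at most $rL$. If the time spent in $\cB(z,r)$ is also at most $rL$, then given $X$ the two conditions have probability at most
\[
\exp\left(-\{J-C(r+\alpha)\}L/(2\delta^2)\right)\le e^{-(\Delta+c)/\eps}.
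\]
The opposite case has probability at most $m^{-1}e^{o(1/\eps)}$. In that case the conditional mean of $(Y_n-Y_{n-T_2})/T_2$ is still within $Cr$ of the segment joining $h(a)$ to $h(z)$. So the second condition has conditional probability at most $e^{-c/\eps}$. Summing over $n\le Nm$ completes the proof.
\end{proof}

Our proofs do not cover drifts that are not gradients, since reversibility is used through (\ref{e:rev}) below. We have also left aside the behaviour inside the critical window at $\kappa=\kappa_c$.

\appendix
\section{Appendix}
\subsection{Proofs of Proposition \ref{p:shape} and Theorem \ref{t:alarm}}
Without loss of generality $z=0$ and $h(0)=0$. We write $x^1=\langle x,e\rangle$, and $\varphi_t$ denotes the flow of $-\nabla U$. We use the following elementary facts.
\begin{itemize}
\item[(G1)] The sets $\bar D_a$ and $\bar D_b$ are forward invariant, their union is $\{U\le0\}$, and their nonzero points are attracted to $a$ and $b$ respectively. Near $0$ we have $x^1\le-c|x|$ on $\bar D_a$ and $x^1\ge c|x|$ on $\bar D_b$. If $0\le U(x)\le1$, then $x$ is within $C\sqrt{U(x)}$ of $\{U\le0\}$, by the Morse lemma.
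\item[(G2)] $|U(x)|\le C|x|^2$, $|\nabla U(x)|\le C|x|$, and $e^{-Ct}|x|\le|\varphi_tx|\le e^{Ct}|x|$. Moreover,
\[
U(\varphi_1x)\le U(x)^+-c|x|^2\quad\text{on }\{U\le1\}.
\]
This holds because $U(\varphi_1x)\le U(x)-c|\nabla U(x)|^2$, while $U^-+|\nabla U|^2\ge c|x|^2$ on that set.
\item[(G3)] The complement $\Sigma$ of the two open basins of attraction is the stable manifold of $0$. The compact, forward invariant sets $\Sigma\cap\{U\le y\}$ shrink to $\{0\}$ as $y\downarrow0$. For small $y$ they therefore lie in the local stable manifold, on which $|x|^2\le CU(x)$ and $|x^1|\le C|x|^2$.
\end{itemize}

Extend $X$ to negative times by an independent Brownian motion. Its law is then that of the stationary reversible process conditioned on $X_0\in\cB(a,r_0)$. Since $\int_{\cB(a,r_0)}e^{-U/\eps}dx\ge c\,\eps^{d/2}m$, every nonnegative functional $f$ satisfies, for all $t$ and either sign,
\begin{equation}\label{e:rev}
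\bbE f(X_{t\pm\cdot})\le\frac{C}{m\,\eps^{d/2}}\int_{\bbR^d}e^{-U(x)/\eps}\,E_xf(X)\,dx .
\end{equation}

For $0<\eta<\min\{r_0,\frac1{10}\}$ we call a path $w$ an {\em $\eta$-descent} if
\begin{itemize}
\item[(D1)] $|w(sL)|\le\eps^{1/2-s-\eta}$ for $0\le s\le\frac12-2\eta$;
\item[(D2)] $U(w(sL))\le-\eps^{(1-2s)^++2\eta}$ for $2\eta\le s\le1$;
\item[(D3)] $w(sL)\in\cB(a,\eta)\cup\cB(b,\eta)$ for $\frac12+\eta\le s\le1$.
\end{itemize}

\begin{lemma}\label{l:descent}
\begin{enumerate}
\item Uniformly in $|x|\le\sqrt\eps N^2$, under $P_x$ the path $X$ is w.h.p.\ an $\eta$-descent.
\item Uniformly in $x$ with $U(x)\le\eps N^2$, under $P_x$ we have $X_L\in\cB(a,r_0)\cup\cB(b,r_0)$ w.h.p.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $\lambda''=(1+\eta)\lambda$. In a small ball about $0$ we have $-\langle y,\nabla U(y)\rangle\le\lambda''|y|^2$. Hence $e^{-2\lambda''t}(|X_t|^2+d\eps/\lambda'')$ is a supermartingale until the exit from this ball. By the maximal inequality, w.h.p.\ $|X_t|^2\le\eps N^5e^{2\lambda''t}$ until the exit. This gives (D1).

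Let $t_1=6\lambda^{-1}\log N$. On the same event $|X_t|\le\sqrt\eps N^{10}$ for $t\le t_1$. By variation of constants, $X_{t_1}$ is then within $C\eps N^{26}$ of
\[
e^{-Ht_1}x+\sqrt{2\eps}\int_0^{t_1}e^{-H(t_1-s)}dW_s .
\]
The component of this vector along $e$ is Gaussian with standard deviation of order $\sqrt\eps N^6$, so its modulus exceeds $\sqrt\eps N^5$ w.h.p. The orthogonal component is w.h.p.\ at most $\sqrt\eps N^3$. Thus $U(X_{t_1})\le-\eps N^3$ w.h.p.

Now restart the process from any point at which $U\le-\eps N^3$. Take $\lambda'=(1-\eta/4)\lambda$, $\beta=1$, and $r$ small. The maximal inequality for the supermartingale in Part 3 of Lemma \ref{l:exp} shows that, with probability at least $1-e^{C_0L+1-N^3/2}$,
\begin{equation}\label{e:grow}
U(X_t)\le-\eps e^{2\lambda'O_t}\qquad\text{for all }t\le L .
\end{equation}
As $U$ is bounded below, this forces $O_L\le(\frac12+\frac\eta4)L$. By Part 2 of the same lemma, $O^*_L\le\eta L/4$ w.h.p. So the process enters $\cB(a,r)\cup\cB(b,r)$ by time $(\frac12+\frac{3\eta}4)L$, and is then trapped in the corresponding ball of radius $\eta$. Since $t_1=o(L)$, this gives (D3). Before the entrance we have $O_t\ge t-\eta L/4$, so at $t=sL-t_1$ the bound (\ref{e:grow}) yields $U\le-\eps^{1-2s+2\eta}$. After the entrance $U\le-c$. This gives (D2).

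2. By Part 1 we may assume that $|x|>\sqrt\eps N^2$. Then (G2) gives $U(\varphi_1x)\le-c|x|^2$. By Gronwall's lemma, w.h.p.\ $|X_1-\varphi_1x|\le\sqrt\eps N\le|x|/N$. Hence $U(X_1)\le-c|x|^2\le-\eps N^3$, and the preceding paragraph applies.
\end{proof}

\noindent{\sc Proof of Proposition \ref{p:shape}.} The bounds on $\tau$ follow from (\ref{e:EK}). By (\ref{e:rev}) and Part 1 of Lemma \ref{l:exp}, the probability that $U(X)$ exceeds $\eps N^2$ in a given unit interval is at most $Ce^{-N^2}/(m\eps^{d/2})$. Summing over the unit intervals proves Part 1.

Put $\zeta=\eta/10$. We claim that w.h.p.\ every time $g\le\tau$ with $X_g\in\Sigma$ has the following property:
\begin{equation}\label{e:claim}
X_{\lceil g\rceil+\cdot}\ \text{ and }\ X_{\lceil g\rceil-\cdot}\ \text{ are both $\zeta$-descents.}
\end{equation}
By Part 1 we need only consider visits to $\Gamma:=\Sigma\cap\{U\le\eps N^2\}$. Let $E_n$ be the event that $X$ visits $\Gamma$ during $[n-1,n]$. For $J\ge2$ put
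\[
G_J=\{x:|x^1|\le J\sqrt\eps,\ |x|\le\sqrt\eps N^2\}.
\]
By (G3) and Gronwall's lemma, a solution started in $\Gamma$ stays in $G_J$ for one unit of time with probability at least $1-p_J$ when $\eps$ is small, where $p_J\to0$ as $J\to\infty$. Hence
\[
\bbP[E_n,\ X_n\notin G_J]\le p_J\,\bbP[E_n].
\]
On $G_J$ the function $U$ differs from its quadratic part by $o(\eps)$, so $\int_{G_J}e^{-U/\eps}dx\le C_J\eps^{d/2}$. By (\ref{e:rev}), $\bbP[X_n\in G_J]\le C_J/m$. Using one value of $J$ with $p_J\le\frac12$, we deduce that $\bbP[E_n]\le C/m$. Moreover, (\ref{e:rev}) and Lemma \ref{l:descent} show that the probability that $X_n\in G_J$ and one of $X_{n\pm\cdot}$ fails to be a $\zeta$-descent is $o(1/m)$, uniformly in $n$. Thus, for any $K$, the claim fails with probability at most
\[
\bbP[\tau>Km]+CKp_J+o(1).
\]
Letting $\eps\to0$, then $J\to\infty$, and then $K\to\infty$ proves it.

From now on suppose that Part 1 and (\ref{e:claim}) hold. Let $g$ be the last visit to $\Sigma$ before $\tau$, and put $\nu=\lceil g\rceil$. By (D1) in both directions,
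\begin{equation}\label{e:near}
|X_t|\le\eps^\zeta\quad\text{for }|t-\nu|\le(\tfrac12-2\zeta)L .
\end{equation}
On $(g,\tau]$ the path lies in the basin of $b$. By (D2) the forward descent is therefore in $D_b$ from time $\nu+2\zeta L$ to time $\nu+L$. Together with (D3) and (\ref{e:near}), this gives
\begin{equation}\label{e:taunu}
(\tfrac12-2\zeta)L<\tau-\nu\le(\tfrac12+\zeta)L .
\end{equation}
Since $\tau>2L$, we have $0<\nu-L<\tau$. So the backward descent cannot end near $b$, and it goes into $D_a$. Part 2 now follows from (\ref{e:taunu}), (\ref{e:near}) and (D3) for the backward descent.

In Part 3 we have $t=\nu-sL$ with $\eta-\zeta\le s\le1$. Then $(1-2s)^++2\zeta\le1-\eta$, and (D2) gives the assertion.

In the first half of Part 4 we have $t=\nu+sL$ with $s\ge\frac12-\gamma+\eta-2\zeta$. Then $X_t\in D_b$, and (D2) gives $C|X_t|^2\ge-U(X_t)\ge\eps^{2\gamma-\eta}$. Thus $X_t\in\cC_\gamma$.

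For the second half, let $t\le\tau$ be such that $X_t\in\cC_\gamma$. Let $g'$ be the last visit to $\Sigma$ before $t$, and put $n=\lceil g'\rceil$. By (D1) in both directions, $t>n+(\frac12-\gamma-2\zeta)L$, and this is at least $n+2\zeta L$ if $\eta$ is small. On $(g',t]$ the path lies in the basin of $b$. As above, the forward descent from $n$ goes into $D_b$, and $\tau\le n+(\frac12+\zeta)L$. Hence $\tau-t\le(\gamma+3\zeta)L$. \qed

\medskip
\noindent{\sc Proof of Theorem \ref{t:alarm}.} Choose $p'\in(\ell,p)$ and $\lambda'<\lambda$ such that $\lambda'p'>\lambda\ell$. Let $g_j$, $M$ and $c_*$ be as in Lemma \ref{l:obs} below. The radius $r\le r_0$ and the tolerance $\alpha<c_*/2$ are small constants, to be fixed in Step 1. We say that there is a {\em run} at $n$ if $|\xi_j|\le\alpha$ for $n-T<j\le n$. We call an integer $k$ {\em primed} if $X$ spends at least $p'L$ units of time in $\cB(0,r)$ during $[k-T,k]$. Note that $\delta^2\le C\eps N$. We work throughout on the event in Part 1 of Proposition \ref{p:shape}.

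\smallskip
\noindent{\sl STEP 1.} We show that w.h.p.\ $n-M$ is primed whenever there is a run at an integer $n\in[T,\tau]$.

Let $O$ and $O^*$ be the occupation times of Lemma \ref{l:exp} for the window $[n-T,n]$. By (\ref{e:rev}) and Part 2 of that lemma, $\bbP[O^*>rL]\le e^{-cN/\eps}$. So we may assume that $O^*\le rL$ for all $n\le Nm$. If $n\le\tau$, the path spends no time in $\cB(b,r)$ during the window, and therefore
\[
\left|\int_{n-T}^nh(X_t)\,dt-(T-O)h(a)\right|\le CrL ,
\]
with $C$ independent of $r$. A run implies that $|Y_n-Y_{n-T}|\le\alpha T$. Since $B$ is independent of $X$, the conditional probability of a run given $X$ is at most
\begin{equation}\label{e:run}
\exp\left(-\frac{\left[\{(T-O)|h(a)|-C(r+\alpha)L\}^+\right]^2}{2\delta^2T}\right).
\end{equation}

We have $\eps T|h(a)|^2/(2\delta^2)\to\Delta p\kappa_c/\kappa\in(\Delta,\infty]$, and $p'<p$. Hence we can fix $r$ and $\alpha$ so small that (\ref{e:run}) is at most $e^{-(\Delta+c)/\eps}$ when $O\le rL$, and at most $e^{-c/\eps}$ when $O<p'L+M$. Moreover, (\ref{e:rev}) and (\ref{e:stay}) with $\beta=1/N$ give
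\[
\bbP[O>rL]\le\frac{C}{m\eps^{d/2}}\exp\left(C_0T+\frac{C}{N\eps}+\frac{CN\eps^{2r\lambda'/\lambda}}{\eps}\right)=m^{-1}e^{o(1/\eps)}.
\]
Thus the probability of a run at some $n\le\tau$ with $O<p'L+M$ is at most
\[
Nm\left(e^{-(\Delta+c)/\eps}+m^{-1}e^{o(1/\eps)}e^{-c/\eps}\right)+o(1)\to0 .
\]
Finally, $O\ge p'L+M$ implies that $n-M$ is primed.

\smallskip
\noindent{\sl STEP 2.} We show that w.h.p.\ every primed $k\in[0,Nm]$ satisfies
\begin{equation}\label{e:quiet}
\sup_{t\le M}\left\{\sqrt\eps\,|W_{k+t}-W_k|+\delta\,|B_{k+t}-B_k|\right\}\le\frac{|X_k|+\eps^\ell}{N}.
\end{equation}
This is the step that rules out the failed attempts.

Given the past at time $k$, (\ref{e:quiet}) fails with probability at most
\[
C\exp\left(-c\,\frac{|X_k|^2+\eps^{2\ell}}{\eps N^3}\right).
\]
Apply (\ref{e:rev}) to the reversed path $X_{k-\cdot}$, and use (\ref{e:stay}) with $\beta=N^{-4}$ together with $-U(x)\le C|x|^2$. The probability that $k$ is primed and (\ref{e:quiet}) fails is then at most
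\[
\frac{C}{m\eps^{d/2}}\int_{\bbR^d}\exp\left(C_0T+\frac{C|x|^2}{\eps N^4}+\frac{CN^4\eps^{2p'\lambda'/\lambda}}{\eps}-c\,\frac{|x|^2+\eps^{2\ell}}{\eps N^3}\right)dx .
\]
Since $p'\lambda'/\lambda>\ell$ and $\ell<\frac12$, the last term in the exponent dominates the other three. The bound is therefore at most $m^{-1}\exp(-c\,\eps^{2\ell-1}N^{-3})$, and its sum over $k\le Nm$ tends to $0$.

Let $k$ be primed, and let $x$ be a point of $\{U\le0\}$ nearest to $X_k$. By (G1), $|X_k-x|\le C\sqrt\eps N\le\eps^\ell/N$. Gronwall's lemma and (\ref{e:quiet}) now yield
\begin{equation}\label{e:follow}
\sup_{t\le M}|X_{k+t}-\varphi_tx|+\max_{1\le j\le M}|\xi_{k+j}-g_j(x)|\le\frac{C(|x|+\eps^\ell)}{N}.
\end{equation}

\smallskip
\noindent{\sl STEP 3.} We show that the alarm rings in time. Fix $\gamma\in(0,\ell)$ and a small $\eta<\min\{\gamma/2,r,c_*\}$. Put $k=\lceil\tau-(\gamma-\eta)L\rceil$ and $n=k+M$. Since $\gamma+p<1$,
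\[
[k-T,n]\subset[\tau-(1-\eta)L,\ \tau-\eta L].
\]
By Proposition \ref{p:shape}, w.h.p.\ $|X_t|\le\eta$ on this interval and $X_k\in\cC_\gamma$. In particular, $k$ is primed.

The time $n$ is a function of $X$, so it is independent of $B$. Also $\delta T\to0$. Hence, if $\eta$ is small, w.h.p.
\[
|\xi_j|\le C\eta+\delta|B_j-B_{j-1}|\le\alpha\qquad\text{for all }j\in(n-T,n].
\]
By (\ref{e:follow}) with $x=X_k$ and Part 2 of Lemma \ref{l:obs},
\[
\langle\xi_n,v\rangle\ge c_*|X_k|/2\ge c_*\eps^\gamma/2\ge\eps^\ell .
\]
Thus w.h.p.\ $S^*\le\tau-(\gamma-\eta)L+M+1<\tau$.

\smallskip
\noindent{\sl STEP 4.} We show that the alarm does not ring too early. By Steps 3 and 1, w.h.p.\ $k:=S^*-M$ is primed. Let $x$ be as in (\ref{e:follow}). The run at $S^*$ gives $|g_j(x)|\le\alpha+o(1)<c_*$ for all $j\le M$.

If $x\in\bar D_a$, then Part 1 of Lemma \ref{l:obs} and (\ref{e:follow}) give
\[
\langle\xi_{S^*},v\rangle\le-c_*|x|+C(|x|+\eps^\ell)/N<\eps^\ell ,
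\]
which contradicts (\ref{e:S}). Hence $x\in\bar D_b$. Since $|g_M(x)|\le C|x|$, (\ref{e:S}) and (\ref{e:follow}) also give $|x|\ge c\,\eps^\ell$.

By (G2), $U(\varphi_1x)\le-c|x|^2$, so $\varphi_1x\in D_b$. The segment from $\varphi_1x$ to $X_{k+1}$ has length at most $C|x|/N$, and $|\nabla U|\le C|x|$ along it. It therefore lies in $\{U<0\}$. Thus $X_{k+1}\in D_b$ and $|X_{k+1}|\ge c\,\eps^\ell$. Consequently $X_{k+1}\in\cC_\gamma$ for any fixed $\gamma\in(\ell,\frac12)$. By Part 4 of Proposition \ref{p:shape}, w.h.p.
\[
S^*\ge k+1\ge\tau-(\gamma+\eta)L .
\]
In Steps 3 and 4 we may take $\gamma$ arbitrarily close to $\ell$ and $\eta$ arbitrarily small. This proves the theorem. \qed

\subsection{A lemma on the gradient flow}
The following deterministic lemma allows us to work with a partial sensor. It says that finitely many noiseless readings tell the two sides of the saddle apart. We keep the normalisation $z=0$, $h(0)=0$, and put
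\[
g_j(x):=\int_{j-1}^jh(\varphi_tx)\,dt,\qquad j\ge1 .
\]

\begin{lemma}\label{l:obs} There exist an integer $M\ge1$ and a constant $c_*>0$ with the following properties.
\begin{enumerate}
\item For every $x\in\bar D_a$, either $\max_{j\le M}|g_j(x)|\ge c_*$ or $\langle g_M(x),v\rangle\le-c_*|x|$.
\item For every $x\in\bar D_b$ with $|x|\le c_*$, we have $\langle g_M(x),v\rangle\ge c_*|x|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g_j(0)=0$ and $Dg_j(0)=Dh(0)\int_{j-1}^je^{-Ht}dt$. Since $e^{-Ht}$ contracts the orthogonal complement of $e$,
\[
\left|\langle Dg_j(0)x,v\rangle-|v|^2x^1\int_{j-1}^je^{\lambda t}dt\right|\le C|x| ,
\]
with $C$ independent of $j$. By (G1) we can thus choose first $j_0$ and then $R>0$ such that, for $|x|\le R$,
\begin{equation}\label{e:local}
\langle g_{j_0}(x),v\rangle\le-|x|\ \text{ if }x\in\bar D_a,\qquad
\langle g_{j_0}(x),v\rangle\ge|x|\ \text{ if }x\in\bar D_b .
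\end{equation}
The compact set $\bar D_a\cap\{|x|\ge R\}$ is attracted uniformly to $a$. So there is a $j_1$ such that $|g_{j_1}|\ge|h(a)|/2$ on this set. Put $M=j_0+j_1$, and note that $g_{i+j}(x)=g_j(\varphi_ix)$.

Part 2 follows from (\ref{e:local}) at the point $\varphi_{j_1}x$ and (G2), provided that $c_*$ is small.

For Part 1 let $x\in\bar D_a$. If $|x|\ge R$, the first alternative holds by the choice of $j_1$. If $|\varphi_{j_1}x|\le R$, the second holds by (\ref{e:local}) and (G2). In the remaining case there is an integer $0\le i<j_1$ with $|\varphi_ix|\le R<|\varphi_{i+1}x|$. Then $|\varphi_ix|\ge e^{-C}R$, and (\ref{e:local}) gives $|g_{i+j_0}(x)|\ge e^{-C}R/|v|$. So the first alternative holds again.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ash} Ashwin, P., Wieczorek, S., Vitolo, R. and Cox, P. (2012). Tipping points in open systems: bifurcation, noise-induced and rate-dependent examples in the climate system. {\em Phil. Trans. R. Soc. A} 370, 1166--1184.
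\bibitem{ba} Bakhtin, Y. (2015). On Gumbel limit for the length of reactive paths. {\em Stoch. Dyn.} 15. arXiv:1312.1939.
\bibitem{bh12} Boettiger, C. and Hastings, A. (2012). Early warning signals and the prosecutor's fallacy. {\em Proc. R. Soc. B} 279, 4734--4739.
\bibitem{bh13} Boettiger, C. and Hastings, A. (2013). No early warning signals for stochastic transitions: insights from large deviation theory. {\em Proc. R. Soc. B} 280. arXiv:1307.4415.
\bibitem{begk} Bovier, A., Eckhoff, M., Gayrard, V. and Klein, M. (2004). Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. {\em J. Eur. Math. Soc.} 6, 399--424.
\bibitem{bgk} Bovier, A., Gayrard, V. and Klein, M. (2005). Metastability in reversible diffusion processes II. Precise asymptotics for small eigenvalues. {\em J. Eur. Math. Soc.} 7, 69--99.
\bibitem{bt} Burnashev, M. V. and Tchamkerten, A. (2012). Tracking a random walk first-passage time through noisy observations. {\em Ann. Appl. Probab.} 22, 1860--1879.
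\bibitem{cglm} C\'erou, F., Guyader, A., Leli\`evre, T. and Malrieu, F. (2013). On the length of one-dimensional reactive paths. {\em ALEA} 10, 359--389.
\bibitem{DM} Dellacherie, C. and Meyer, P.-A. (1982). {\em Probabilities and Potential B}. North-Holland.
\bibitem{dm} de Mar\'e, J. (1980). Optimal prediction of catastrophes with applications to Gaussian processes. {\em Ann. Probab.} 8, 841--850.
\bibitem{dj} Ditlevsen, P. D. and Johnsen, S. J. (2010). Tipping points: early warning and wishful thinking. {\em Geophys. Res. Lett.} 37, L19703.
\bibitem{dr} Drake, J. M. (2013). Early warning signals of stochastic switching. {\em Proc. R. Soc. B} 280.
\bibitem{dl} Duffie, D. and Lando, D. (2001). Term structures of credit spreads with incomplete accounting information. {\em Econometrica} 69, 633--664.
\bibitem{dp} Du Plessis, F., Volodina, V., Boulton, C. A., Fadera, M., Kachhara, S., Lenton, T. M., Ritchie, P. D. L. and Ashwin, P. (2026). From trends to optimized forecasts: quantifying the skill and advancing the utility of dynamics-based early warnings for tipping events. arXiv:2610.01677.
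\bibitem{gi} Giorgini, L. T., Lim, S. H., Moon, W. and Wettlaufer, J. S. (2020). Precursors to rare events in stochastic resonance. {\em EPL} 129. arXiv:1906.10469.
\bibitem{je} Jeulin, T. (1980). {\em Semi-martingales et grossissement d'une filtration}. Lecture Notes in Math. 833, Springer.
\bibitem{ki} Kifer, Y. (1981). The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. {\em Israel J. Math.} 40, 74--96.
\bibitem{lai} Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. {\em IEEE Trans. Inform. Theory} 44, 2917--2929.
\bibitem{li} Lindgren, G. (1985). Optimal prediction of level crossings in Gaussian processes and sequences. {\em Ann. Probab.} 13, 804--824.
\bibitem{lo} Lorden, G. (1971). Procedures for reacting to a change in distribution. {\em Ann. Math. Statist.} 42, 1897--1908.
\bibitem{mc} Malinin, S. V. and Chernyak, V. Y. (2010). Transition times in the low-noise limit of stochastic dynamics. {\em J. Chem. Phys.} 132. arXiv:0910.2282.
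\bibitem{nt} Niesen, U. and Tchamkerten, A. (2009). Tracking stopping times through noisy observations. {\em IEEE Trans. Inform. Theory} 55, 422--432.
\bibitem{sch} Scheffer, M. et al. (2009). Early-warning signals for critical transitions. {\em Nature} 461, 53--59.
\end{thebibliography}
\end{document}
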